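\documentclass[aps,pre,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Triangles delay the onset of synchronization in clustered random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical coupling of noisy Kuramoto oscillators with random natural frequencies on clustered random networks. The degrees are large but stay bounded as the network grows, and no mean-field approximation is made. A convergent expansion gives an exact equation for the coupling at which the fluctuations of the order parameter diverge. We then compare each network with a triangle-free one that has the same degrees and degree correlations. For Lorentzian frequencies, and for Gaussian frequencies with weak noise, we prove that triangles strictly raise the critical coupling. On networks of degree $k$ and clustering coefficient $C$, the relative increase is $(1+\kappa)C/k$ to leading order. The noise may vanish as a power of the degree, in which case $\kappa\to0.339$ for Gaussian and $\kappa\to8/9$ for Lorentzian frequencies.
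\end{abstract}

\maketitle

\section{Introduction}

Oscillators with different frequencies can adopt a common rhythm when they interact strongly enough, and the strength required depends on the network that connects them~\cite{Arenas,Review}. For the Kuramoto model on uncorrelated networks, mean-field theory gives a critical coupling proportional to $\av{k}/\av{k^2}$, where $k$ is the degree~\cite{Ichinomiya}. A more general approximation uses the largest eigenvalue of the adjacency matrix~\cite{Restrepo}. Both have counterparts for noisy oscillators~\cite{Sakaguchi,Sonnenschein}, and the spectral criterion has been justified in the mean-field limit of dense graphs~\cite{Chiba}.

The role of triangles has been harder to establish. Simulations indicate that clustering inhibits global synchronization~\cite{McGraw}, but the algorithms that add triangles also change other properties of the network. Peron, Rodrigues and Kurths~\cite{PRK} applied mean-field theory to the clustered networks of Newman~\cite{Newman} and Miller~\cite{Miller}. They recovered the threshold of tree-like networks and concluded, with numerical support, that triangles are unimportant. Later studies of the adjacency spectrum~\cite{Spectra} and of networks built from larger cliques~\cite{Stegehuis} likewise found that differences disappear at large degree. These methods cannot give the sign or the size of the effect. For instance, they assign the same threshold to all regular networks of a given degree. Clustering is known to raise the percolation threshold~\cite{Miller}, and the equilibrium Ising model has been solved on networks of motifs~\cite{Yoon}. We know of no corresponding result for oscillators with different frequencies, for which no Gibbs measure is available.

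Here we compute the effect of triangles from the full nonlinear dynamics. We prove that there is a sharp critical coupling at every sufficiently large finite degree, and we obtain the leading contribution of the triangles to it, with an error bound. We need noise, but its intensity may tend to zero as the degree grows, so the limiting coefficient depends only on the frequency distribution. Following Refs.~\cite{Daido,Buice}, we detect the transition through the fluctuations of the order parameter. Those works expand perturbatively in $1/N$ on the complete graph. Our expansion is instead organized by cutting histories into irreducible pieces, an idea borrowed from the lace expansion~\cite{Lace}. The triangle-free reference network is Miller's~\cite{Miller}.

Section II defines the networks. Section III states and proves the two theorems. Section IV evaluates them for Lorentzian and Gaussian frequencies and gives the conclusions.

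\section{Random clustered networks}

In the Newman--Miller model a node has $s$ single edges and belongs to $t$ triangles. We also allow larger cliques~\cite{Karrer,Stegehuis}. Fix a set $\mathcal A\subset\{2,\dots,Q\}$ of clique sizes, counting a single edge as a clique of size 2. Each of the $N$ nodes independently draws numbers $(k_a)_{a\in\mathcal A}$ from a joint distribution, whose averages we denote by $\av{\cdot}$. The node receives $k_a$ half-edges of type $a$, grouped in bundles of $a-1$, and its degree is $k=\sum_ak_a$. The Newman--Miller model has $k_2=s$ and $k_3=2t$.

We compare two ensembles. In the \emph{clustered} network, the bundles of type $a$ are joined at random, $a$ at a time, into cliques. In the \emph{rewired} network, the individual half-edges of type $a$ are paired at random. Leftover half-edges, self-loops and repeated edges are discarded. As $N\to\infty$ the two ensembles have the same degree distribution and degree correlations, but the clustering coefficient of the rewired network vanishes.

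We assume that, for a maximal degree $K$ and a fixed $\delta>0$,
\begin{equation}
k\le K,\qquad \av{k_ak_b}\ge\delta K^2\quad\text{for all }a,b\in\mathcal A .
\label{net}
\end{equation}
Thus every clique size in $\mathcal A$ carries a finite fraction of the edges, and the types are not segregated.

By the usual exploration argument, the neighborhood of a random node $o$ converges as $N\to\infty$ to a \emph{limit network} made of blocks. Each bundle of type $a$ at $o$ belongs to its own block. In the clustered case this block is a clique of size $a$. In the rewired case it is a tree in which every node has $a-1$ neighbors, so that a triangle is replaced by an infinite line. The other nodes of the block draw their numbers independently from the distribution biased by $k_a/\av{k_a}$, and their remaining bundles start new blocks in the same way. The \emph{branch} of such a node consists of the node and everything attached to it through these new blocks.

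The mean-field description involves the matrix
\begin{equation}
M_{ab}=\av{k_ak_b}/\av{k_a},
\end{equation}
which is the large-degree form of the branching matrix of Ref.~\cite{Miller}. Let $\Lambda$ be its largest eigenvalue, let $v$ be a positive right eigenvector, and put $f=\sum_ak_av_a$. The left eigenvector normalized by $\ell\cdot v=1$ is
\begin{equation}
\ell_a=\Lambda\av{k_a}v_a/\av{f^2}.
\label{left}
\end{equation}
The entries of $M/K$ lie in $[\delta,1]$. By the Perron--Frobenius theorem and compactness, $\Lambda$ is of order $K$, it is separated from the moduli of the other eigenvalues by a gap of order $K$, and the entries of $v$ are comparable to one another.

\section{Synchronization on clustered networks}

The phases obey
\begin{equation}
d\theta_i=\Big[\omega_i+\lambda\sum_{j}A_{ij}\sin(\theta_j-\theta_i)\Big]d\tau+\sqrt{2D}\,dW_i ,
\label{model}
\end{equation}
where $A$ is the adjacency matrix and the $W_i$ are independent Wiener processes. The initial phases are independent and uniform. The frequencies are independent, with an even density $g$ whose characteristic function is $\hat g$. We assume
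\begin{equation}
\hat g\ge0,\qquad\int_0^\infty(1+\tau)\hat g(\tau)\,d\tau<\infty,\qquad K^{-1/7}\le D\le1 .
\label{dyn}
\end{equation}
Gaussian and Lorentzian densities qualify. Throughout, positive constants $c$ and the constants in $O(\cdot)$ depend only on $Q$, $\delta$ and $g$. We write
\begin{equation}
G(z)=\int_0^\infty\hat g(\tau)e^{-(D+z)\tau}d\tau,\qquad G_0=G(0),\qquad
\lambda_0=\frac{2}{\Lambda G_0},\qquad\varepsilon=\frac1{KD^3}.
\end{equation}
Note that $G_0$ is of order one, that $\lambda_0$ is of order $1/K$, and that $\varepsilon\le\varepsilon/D\le K^{-3/7}$.

With $r=|N^{-1}\sum_je^{i\theta_j}|$, the fluctuations of the order parameter at time $T$ are measured by
\begin{equation}
\chi(T)=\lim_{N\to\infty}N\,\E\,r(T)^2 ,
\end{equation}
where $\E$ averages over all sources of randomness. A bounded $\chi$ means that $r$ stays at the level $N^{-1/2}$ of incoherent phases.

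\begin{theorem}
Assume Eqs.~\eqref{net} and \eqref{dyn}, with $K\ge K_0(Q,\delta,g)$. Each ensemble has a critical coupling $\lambda_c=\lambda_0[1+O(\varepsilon)]$ such that
\begin{equation}
\sup_T\chi(T)<\infty\ \text{ for }0\le\lambda<\lambda_c,\qquad
\lim_{T\to\infty}\chi(T)=\infty\ \text{ for }\lambda_c\le\lambda\le2\lambda_0 .
\end{equation}
It is the unique coupling in $[\lambda_0/2,2\lambda_0]$ at which the leading eigenvalue of the matrix $\hat\Pi(0)$, defined below by a convergent series, equals one.
\end{theorem}

\begin{theorem}
Under the same assumptions, the critical couplings of the clustered and rewired networks satisfy
\begin{equation}
\frac{\lambda_c^{\rm cl}}{\lambda_c^{\rm rw}}=1+\frac{1}{\Lambda^3\av{f^2}}\sum_{q\in\mathcal A}(q-2)\left[\frac{\av{k_qf}^2}{\av{k_q}}+\kappa\av{k_qf^2}\right]+O\!\left(\frac1{K^3D^6}\right).
\label{main}
\end{equation}
Here $\kappa=-L/G_0^4$, and $L=O(1)$ is the integral given by Eq.~\eqref{Ldef}, which depends only on $g$ and $D$.
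\end{theorem}

The explicit term in Eq.~\eqref{main} is of order $K^{-2}$, while the error is $O(K^{-2-1/7})$. In the proofs we always take $\lambda\le2\lambda_0$ and $K$ large.

\subsection{Expansion in charge histories}

We first reduce the problem to finite graphs. The drift of a phase is Lipschitz, with constant $2\lambda K$, in that phase and those of its neighbors. By Picard iteration, deleting all nodes farther than $\rho$ from $u$ changes $\theta_u(T)$ by at most $(2\lambda KT)^{\rho+1}/(\rho+1)!$. The truncated phases are uniform by rotation invariance, and two of them are independent if their balls are disjoint. Phase correlations therefore decay faster than any exponential of the distance, uniformly over graphs of degree at most $K$. The same iteration, applied to the linearized equations, gives the same locality and decay for $\partial\theta_u(T)/\partial\theta_y(\tau)$. Hence $\chi(T)$ exists and equals
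\begin{equation}
\chi(T)=\E\sum_{o'}e^{i[\theta_o(T)-\theta_{o'}(T)]}
\end{equation}
on the limit network. It can be computed on balls whose radius tends to infinity.

Assign an integer \emph{charge} $n_x$ to each node, let $|n|^2=\sum_xn_x^2$, and let $e_x$ be a unit charge at $x$. The generator of Eq.~\eqref{model} acts on Fourier modes as
\begin{equation}
\mathcal L\,e^{in\cdot\theta}=(i\omega\cdot n-D|n|^2)\,e^{in\cdot\theta}+\frac\lambda2\sum_{(x,y)}(n_x-n_y)\,e^{i(n-e_x+e_y)\cdot\theta},
\end{equation}
where the sum runs over ordered pairs of neighbors. We call each term of the sum a \emph{move} of one unit of charge from $x$ to $y$, with amplitude $\lambda(n_x-n_y)/2$. No move is possible from the state $n=0$.

The uniform initial distribution annihilates every mode except $n=0$. Iterating Duhamel's formula thus writes the average of $e^{in\cdot\theta(T)}$ as a sum over \emph{histories}. These are paths $n(\sigma)$, $0\le\sigma\le T$, that start at $n$, change by moves, and end at $0$. The weight of a history is
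\begin{equation}
w=\Big(\prod_{\rm moves}\text{amplitude}\Big)\exp\int_0^T\big(i\omega\cdot n-D|n|^2\big)\,d\sigma .
\end{equation}
Sums over histories include integrals over the times of the moves. On a finite graph the series converges absolutely, because the total amplitude out of $n$ is at most a multiple of $|n|$ and $|n|e^{-D|n|^2\sigma}\le(D\sigma)^{-1/2}$.

Now take a history that starts from $e_o-e_{o'}$. Suppose that some block contains exactly one move, from $x$ to $y$. We call this move a \emph{cut}. If the edges of the block are deleted, $x$ and $y$ lie in different components, and the total charges of these components change only at the cut. Both totals must end at zero, so the first component contains $o$ and the second contains $o'$.

The cuts are therefore lined up between $o$ and $o'$, and they split the history into parts supported on disjoint sets of nodes. Each part is a \emph{piece}: a history that starts and ends at $0$, uses no block exactly once, and contains two \emph{events} besides its moves. One event adds a unit charge at a node $u$ at a time $\sigma$. The other subtracts a unit charge at a node $x$ at a time $\sigma'$. The initial charges count as events at time $0$.

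The amplitude of a cut has two terms. We draw $\lambda n_x/2$ as an arrow toward $o'$ and $-\lambda n_y/2$ as an arrow toward $o$. Each is a factor belonging to the piece that the arrow leaves. If two arrows leave a piece, its weight is zero, because it is still in the state $0$ at its first event. So all arrows point toward a single piece, the \emph{sink}.

The pieces between $o$ and the sink carry the factor $n_x$, evaluated just before the subtraction. This forces $\sigma<\sigma'$, and we call these pieces \emph{transfers}. The pieces between the sink and $o'$ are mirror images of transfers under $n\to-n$.

\subsection{Convergence}

Let $h$ be the duration of a piece, from its first event to its final return to $0$. Fix a realization of the limit network, the node $u$ and the times $\sigma,\sigma'$. Let $S_j$ be the sum of $e^{Dh/2}|w|$ over all $x$ and all pieces with $j$ moves, with no limit on the final time. Clearly $S_0\le1$ and $S_1=0$.

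\begin{lemma}
For $j\ge2$ we have $S_j\le(c\lambda K^{3/4}/D)^j$. Moreover, the pieces that use $J$ blocks contribute at most $c_jK^J(\lambda/D)^j$, where $J\le j/2$ and $c_j$ depends only on $j$ and $Q$.
\end{lemma}

\emph{Proof.} We have $|n|^2\ge1$ throughout the duration, so the factor $e^{Dh/2}$ is absorbed by halving $D$ in the weight. There are at most $j+1$ positions for the second event among the moves. Bound by one the exponential factor of the waiting interval that ends at this event, and integrate the waiting time before each move over $(0,\infty)$. If a move from the state $n$ is restricted to a set of edges $F$, it then contributes at most
\begin{equation}
\frac{2\lambda}{D|n|^2}\sum_y|n_y|\deg_F(y).
\label{step}
\end{equation}

The edges used by a piece form a connected set that contains $u$ and $x$. There are thus at most $c_jK^J$ sequences of moves in $J$ blocks. Each block is used at least twice, and the second claim follows.

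For the first claim, fix $x$ and call the $m$ blocks on the path from $u$ to $x$ the backbone. The distance from $u$ to $x$ is at most $j$, so for given $m$ there are at most $c^jK^m$ choices of $x$. Regard $u$ as the root. Call a block off the backbone \emph{charged} if the branch of one of its nodes, other than the node it hangs from, has nonzero total charge. Events do not affect this status, and a move affects only the status of its own block. There are three classes of moves.

(i) Moves in the backbone. Each node lies in at most two backbone blocks, and $\sum_y|n_y|\le|n|^2$. So Eq.~\eqref{step} is at most $c\lambda/D$.

(ii) Moves in an uncharged block off the backbone. Here Eq.~\eqref{step} is at most $c\lambda K/D$, and the block becomes charged.

(iii) Moves in a charged block. Let $b_y\le K$ be the number of charged blocks that hang from $y$, so that $\deg_F(y)\le Q(1+b_y)$. Suppose $n_y\ne0$. Below each of these blocks there is a node of nonzero charge whose nearest ancestor of nonzero charge is $y$. That node determines both $y$ and the block, so $\sum_{y:n_y\neq0}b_y\le|n|^2$. The Cauchy--Schwarz inequality gives
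\[
\sum_y|n_y|b_y\le|n|\Big(K\sum_{y:n_y\ne0}b_y\Big)^{1/2}\le K^{1/2}|n|^2 .
\]
So Eq.~\eqref{step} is at most $c\lambda K^{1/2}/D$.

Let $j_1,j_2,j_3$ count the moves in the three classes. Every backbone block is used at least twice, so $j_1\ge2m$. All blocks start and end uncharged, so $j_2\le j_3$. The total power of $K$ is therefore $m+j_2+j_3/2\le3j/4$. Summing over $m$ and over the at most $3^j$ sequences of classes completes the proof. $\square$

Under our assumptions $\lambda K^{3/4}/D=O(K^{-3/28})$. We use the first bound for $j>28$, where it gives a total $O(K^{-3})$, and the second for $j\le28$. This yields
\begin{equation}
\sum_{j\ge2}j^2S_j=O\!\left(\frac1{KD^2}\right),\qquad
\sum_{j\ge4}jS_j'=O\!\left(\frac1{K^3D^5}\right).
\label{sums}
\end{equation}
Here $S_j'$ retains only the pieces that use some block at least three times, for which $J\le(j-1)/2$. The powers of $j$ cover the factor $|n_x|\le j+1$ and one derivative in $\lambda$.

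\subsection{Critical coupling}

Let $\E_a$ average over the frequencies and over the branch of a node $u$ entered through a block of type $a$. Let $\E_0$ average over the whole network with $u=o$, and set $\av{k_0}=1$. Define
\begin{equation}
\Pi^T_{ab}(\sigma,\sigma')=\frac\lambda2\,\E_a\sum_{\rm transfers}w\,n_x\,k_b'(x).
\label{Pi}
\end{equation}
Here $k'_b(x)$ counts the edges of type $b$ at $x$ that are available for the next cut, namely those outside the entry block and the blocks used by the piece. Let $H_a^T$ be the same sum without the factor $\lambda k_b'(x)/2$. These kernels are real because $g$ is even.

Removing the time limit $T$ gives kernels $\Pi(\sigma'-\sigma)$ and $H(\sigma'-\sigma)$. A piece that ends after $T$ has $h>T-\sigma$. Hence Lemma 1 gives
\begin{equation}
\Pi^T(\sigma,\sigma')=O(e^{-D(\sigma'-\sigma)/2}),\qquad
\Pi^T(\sigma,\sigma')-\Pi(\sigma'-\sigma)=O(e^{-D(T-\sigma)/2}),
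\label{decay}
\end{equation}
and likewise for $H$.

Different pieces involve different nodes, and the branch beyond a cut is independent of what precedes it. The average of a chain of pieces is therefore a product of kernels. The cuts on either side of the sink are ordered in time, so the sum over chains converges absolutely for finite $T$. This justifies passing from finite balls to the limit network.

Hats will denote Laplace transforms, and $\hat\Pi$ is the matrix with indices in $\mathcal A$. Separating the piece without moves and using Eq.~\eqref{sums}, we find for ${\rm Re}\,z\ge0$
\begin{equation}
\hat\Pi(z)=\frac\lambda2G(z)M+O(\varepsilon),\qquad
\hat\Pi_{0b}(z)=\frac\lambda2G(z)\av{k_b}+O(\varepsilon),\qquad
\hat H_a(z)=G(z)+O(\varepsilon).
\label{lead}
\end{equation}
The errors remain $O(\varepsilon)$ under $\lambda\partial_\lambda$ and become $O(\varepsilon/D)$ under $\partial_z$.

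\emph{Proof of Theorem 1. Step 1: the dispersion relation.} Put $\alpha(z)=\lambda\Lambda G(z)/2$, so that $|\alpha|\le2$. Where $|\alpha|\ge1/2$, perturbation theory shows that $\hat\Pi(z)$ has a simple leading eigenvalue $\mu(z,\lambda)$ with
\begin{equation}
\mu=\alpha+O(\varepsilon),\qquad\lambda\partial_\lambda\mu=\alpha+O(\varepsilon),\qquad\partial_z\mu=\alpha'+O(\varepsilon/D).
\label{mu}
\end{equation}
Its eigenvectors are within $O(\varepsilon)$ of those of $M$, and the other eigenvalues have modulus at most $(1-c)|\alpha|$. Thus $\mu(0,\lambda)$ is real and increasing on $[\lambda_0/2,2\lambda_0]$, and it equals one at a unique $\lambda_c=\lambda_0[1+O(\varepsilon)]$.

We claim that
\begin{equation}
\det[I-\hat\Pi(z)]\neq0\quad\text{for }\lambda<\lambda_c\text{ and }{\rm Re}\,z\ge0 .
\label{nozero}
\end{equation}
By Eq.~\eqref{dyn} there is a half-disc $|z|\le z_0$, ${\rm Re}\,z\ge0$, independent of $D$, on which ${\rm Re}\,G'\le-c$ and $|G|\ge3G_0/4$. Outside it $|G(z)|\le(1-c)G_0$, by $\hat g\ge0$, the Riemann--Lebesgue lemma and compactness in $D\in[0,1]$. The spectral radius of $\hat\Pi(z)$ is therefore below one unless $z$ is in the half-disc and $\lambda\ge3\lambda_0/4$.

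In that remaining case only $\mu$ can equal one. Since ${\rm Re}\,\partial_z\mu<0$ on a convex set, $\mu$ is injective there. Since $\mu(\bar z)=\overline{\mu(z)}$, a solution of $\mu=1$ must be real. But for real $z$ we have $\mu(z)\le\mu(0)<1$. This proves Eq.~\eqref{nozero}.

\emph{Step 2: below threshold.} Let $U_b(d\sigma)$ be the total weight of the chains of transfers that start at $o$ and end with a cut of type $b$ at time $\sigma$. Let $U_0$ be a unit mass at $\sigma=0$, representing the empty chain.

Local limits of finite graphs satisfy the mass-transport principle~\cite{Aldous}: the expected weight of pieces per node is the same whether they are counted from $u$ or from $x$. A mirrored transfer entered through type $a$ and left through type $b$ therefore has kernel $\av{k_b}\Pi^T_{ba}/\av{k_a}$. These ratios telescope along the chain, so
\begin{equation}
\chi(T)=\sum_{a,b\in\mathcal A\cup\{0\}}\frac1{\av{k_b}}\iint U_a(d\sigma)\,\Xi^T_{ab}(\sigma,\sigma')\,U_b(d\sigma').
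\end{equation}
The kernel $\Xi^T$ of the sink is bounded uniformly in $T$ by Lemma 1. It remains to bound the total variation of $U$.

Given a bounded vector function $\psi_0$, let $\psi$ solve
\[
\psi(\sigma)=\psi_0(\sigma)+\int_\sigma^T\Pi^T(\sigma,\sigma')\psi(\sigma')\,d\sigma'.
\]
In the variable $\tau=T-\sigma$, Eq.~\eqref{decay} turns this into
\[
\psi=\psi_0+\Pi*\psi+\eta,\qquad|\eta(\tau)|\le c\int_0^\tau e^{-D\tau'/2}|\psi(\tau')|\,d\tau'.
\]
The Paley--Wiener theorem~\cite{Volterra} states that an integrable matrix kernel with $\det[I-\hat\Pi(z)]\ne0$ on ${\rm Re}\,z\ge0$ has an integrable resolvent kernel. Hence, with $B$ independent of $T$,
\[
|\psi(\tau)|\le B\|\psi_0\|_\infty+B\int_0^\tau e^{-D\tau'/2}|\psi(\tau')|\,d\tau'.
\]
Gronwall's inequality gives $\|\psi\|_\infty\le Be^{2B/D}\|\psi_0\|_\infty$. Finally,
\[
\sum_{b\in\mathcal A}\int U_b(d\sigma)\,\psi_{0,b}(\sigma)=\sum_{b\in\mathcal A}\int_0^T\Pi^T_{0b}(0,\sigma)\psi_b(\sigma)\,d\sigma .
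\]
The total variation of $U$ is thus bounded uniformly in $T$, and so is $\chi(T)$.

\emph{Step 3: at and above threshold.} On the finite network let $Z=\sum_je^{i\theta_j}$, and let $P_\sigma$ be the Markov semigroup of Eq.~\eqref{model}. By It\^o's formula and isometry, followed by the Cauchy--Schwarz inequality,
\[
\E|Z(T)|^2\ge2D\int_0^T\sum_y\E|\partial_yP_\sigma Z|^2d\sigma
\ge\frac{2D}N\int_0^T\Big|\sum_y\E\big[e^{-i\theta_y}\partial_yP_\sigma Z\big]\Big|^2d\sigma,
\]
where the integrands are evaluated at $\theta(T-\sigma)$. The operator $-ie^{-i\theta_y}\partial_y$ subtracts a unit charge at $y$ and multiplies by $n_y$. Dividing by $N$ and letting $N\to\infty$, we obtain
\begin{equation}
\chi(T)\ge2D\int_0^T|R_T(\sigma)|^2d\sigma .
\label{lower}
\end{equation}
Here $R_T(\sigma)$ sums the histories that start from $e_o$ and undergo one such subtraction, at any node, at time $\sigma$.

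When these histories are cut, every piece is a transfer. By Eq.~\eqref{decay}, $R_T(\sigma)\to R(\sigma)$ as $T\to\infty$, and for large ${\rm Re}\,z$
\begin{equation}
\hat R(z)=\hat H_0(z)+\sum_{a,b\in\mathcal A}\hat\Pi_{0a}(z)\,[I-\hat\Pi(z)]^{-1}_{ab}\,\hat H_b(z).
\label{R}
\end{equation}

Let $\lambda\ge\lambda_c$. Then $\mu(0)\ge1$, while $\alpha$ decreases to zero along the positive axis. So $\mu(\gamma)=1$ for some real $\gamma\ge0$, and $G(\gamma)\ge c$. At $\gamma$, the vectors $\hat\Pi_{0a}$ and $\hat H_b$ and both leading eigenvectors have positive entries, by Eqs.~\eqref{net} and \eqref{lead}. The other eigenvalues have modulus below one. The right side of Eq.~\eqref{R} therefore diverges at least as fast as $1/(z-\gamma)$ when $z\downarrow\gamma$.

If $R$ were square integrable, $\hat R$ would be analytic for ${\rm Re}\,z>0$, Eq.~\eqref{R} would extend to that half-plane, and $|\hat R(z)|\le\|R\|_2/\sqrt{2z}$ would hold for $z>0$. This contradicts the divergence, both for $\gamma>0$ and for $\gamma=0$. Hence $\int_0^\infty|R|^2=\infty$, and Eq.~\eqref{lower} with Fatou's lemma gives $\chi(T)\to\infty$. $\square$

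\subsection{Contribution of the triangles}

\emph{Proof of Theorem 2.} We compare $\hat\Pi(0)$ in the two ensembles. Consider a transfer that uses at most two distinct edges in each block. In a block of type $q$ there are $q-1$ choices for the first edge. A second edge can be added in $q-2$ ways at either end of the first. This holds for both the clique and the tree, and the nodes reached are distinct and have the same distribution. Such transfers therefore contribute equally to the two ensembles.

By Eq.~\eqref{sums}, the remaining transfers with at least four moves contribute $O(K^{-3}D^{-6})$ to $\hat\Pi(0)$. What is left consists of three moves on three distinct edges of one block at $u$. All nodes end with zero charge, so by parity these edges form either a path from $u$ to $x$ or a triangle with $x=u$.

On a path the order of the moves is forced, and the charge visits four different nodes. The averaged weight is $(\lambda/2)^3G_0^4$. A clique has $(q-1)(q-2)(q-3)$ such paths and the tree has $(q-1)(q-2)^2$. The clique thus lacks $(q-1)(q-2)$ paths, and has that many oriented triangles instead.

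Label the nodes of an oriented triangle $1,2,3$, with $u=1$. Let ${\sf a},{\sf b},{\sf c}$ be the moves $1\to2$, $2\to3$, $3\to1$, and let ${\sf x}$ be the subtraction at node 1. Only seven orders have nonzero weight. The table gives their amplitudes $A_p$, in units of $(\lambda/2)^3$ and including the factor $n_x$, and the four states $n^{p,m}$ that they visit.
\[
\begin{array}{c|c|r|llll}
p&\text{order}&A_p&n^{p,1}&n^{p,2}&n^{p,3}&n^{p,4}\\\hline
1&{\sf abcx}&1&(1,0,0)&(0,1,0)&(0,0,1)&(1,0,0)\\
2&{\sf cabx}&-4&(1,0,0)&(2,0,-1)&(1,1,-1)&(1,0,0)\\
3&{\sf caxb}&-4&(1,0,0)&(2,0,-1)&(1,1,-1)&(0,1,-1)\\
4&{\sf cbax}&-3&(1,0,0)&(2,0,-1)&(2,-1,0)&(1,0,0)\\
5&{\sf cbxa}&-4&(1,0,0)&(2,0,-1)&(2,-1,0)&(1,-1,0)\\
6&{\sf cxab}&-4&(1,0,0)&(2,0,-1)&(1,0,-1)&(0,1,-1)\\
7&{\sf cxba}&-4&(1,0,0)&(2,0,-1)&(1,0,-1)&(1,-1,0)
\end{array}
\]
The averaged weight of an oriented triangle is thus $(\lambda/2)^3L$, where
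\begin{equation}
L=\sum_{p=1}^7A_p\,\E\prod_{m=1}^4\frac1{D|n^{p,m}|^2-i\omega\cdot n^{p,m}}
\label{Ldef}
\end{equation}
and $\omega=(\omega_1,\omega_2,\omega_3)$ has independent entries of density $g$.

Within each row, no node changes the sign of its charge. Write each factor as an integral over a waiting time, and put $\tau_i=\int|n_i|\,d\sigma$. The frequency average is then $\hat g(\tau_1)\hat g(\tau_2)\hat g(\tau_3)$. Integrating out the one remaining time variable gives a density bounded by $\tau_1$ for each row. Hence $L=O(1)$ uniformly in $D$, by Eq.~\eqref{dyn}.

Up to $O(1)$, there are $k_q(u)/(q-1)$ available blocks of type $q$ at $u$. After a triangle the next cut leaves from $u$ itself, whereas after a path it leaves from a new node. Therefore
\begin{equation}
\hat\Pi^{\rm cl}_{ab}(0)-\hat\Pi^{\rm rw}_{ab}(0)=\Big(\frac\lambda2\Big)^4\sum_q(q-2)\left[L\,\frac{\av{k_ak_qk_b}}{\av{k_a}}-G_0^4M_{aq}M_{qb}\right]+O(K^{-3}D^{-6}).
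\label{diff}
\end{equation}
This difference is $O(K^{-2})$. On the segment between the two matrices, the leading eigenvectors stay within $O(\varepsilon)$ of $\ell$ and $v$. Near $\lambda_c$ we also have $\lambda\partial_\lambda\mu=1+O(\varepsilon)$ and $\lambda/2=[1+O(\varepsilon)]/(\Lambda G_0)$. It follows that
\[
\frac{\lambda_c^{\rm cl}}{\lambda_c^{\rm rw}}-1=-\ell\cdot\big[\hat\Pi^{\rm cl}(0)-\hat\Pi^{\rm rw}(0)\big]v+O(K^{-3}D^{-6}),
\]
with the matrices evaluated at $\lambda_0$. Substituting Eqs.~\eqref{left} and \eqref{diff} gives Eq.~\eqref{main}. $\square$

\section{Explicit results}

Suppose that triangles are present and that $\kappa\ge0$. By Eq.~\eqref{net}, the explicit term in Eq.~\eqref{main} is then at least $c/K^2$, so $\lambda_c^{\rm cl}>\lambda_c^{\rm rw}$ for large $K$. Between the two couplings, $\chi$ diverges on the rewired network and stays bounded on the clustered one.

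The formula is simplest for regular networks, in which all nodes have the same numbers $k_a$. Then $\Lambda=k$, $f$ is constant, and the clustering coefficient is $C=\sum_q(q-2)k_q/[k(k-1)]$. Thus
\begin{equation}
\frac{\lambda_c^{\rm cl}}{\lambda_c^{\rm rw}}=1+(1+\kappa)\frac Ck+O(k^{-3}D^{-6}).
\label{regular}
\end{equation}
Both networks have largest adjacency eigenvalue $k$, so the spectral criterion misses this shift.

Consider first a Lorentzian density of half-width $\Delta$, for which $\hat g(\tau)=e^{-\Delta|\tau|}$. Since no charge changes sign within a row, each factor in Eq.~\eqref{Ldef} can be replaced by $1/(D|n|^2+\Delta\sum_i|n_i|)$. Summing the rows gives $L=G_0^4(1-4\xi-5\xi^2)$, that is,
\begin{equation}
\kappa=(5\xi-1)(1+\xi),\qquad\xi=\frac{D+\Delta}{5D+3\Delta}.
\end{equation}
As $\xi>1/5$, we have $\kappa>0$ at every noise level, and $\kappa\to8/9$ as $D\to0$.

For a general density, $L$ has a limit as $D\to0$ by dominated convergence. Write $y_+=\max(y,0)$. In the variables $\tau_i$, the rows contribute the following densities:
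\[
\begin{array}{ll}
\text{row 1:}&\tau_1,\\
\text{rows 2, 3, 6:}&-4(\tau_1+\tau_2-\tau_3)_+\mathbf 1_{\tau_3>\tau_2},\\
\text{row 4:}&-3(\tau_1-2\tau_2-2\tau_3)_+,\\
\text{rows 5, 7:}&-4(\tau_1-\tau_2-\tau_3)_++4(\tau_1-2\tau_2-2\tau_3)_+ .
\end{array}
\]
Therefore
\begin{equation}
L\to\int_{\mathbb R_+^3}\Big[\tau_1-4(\tau_1+\tau_2-\tau_3)_+\mathbf 1_{\tau_3>\tau_2}-4(\tau_1-\tau_2-\tau_3)_++(\tau_1-2\tau_2-2\tau_3)_+\Big]\prod_{i=1}^3\hat g(\tau_i)\,d\tau_i .
\label{L0}
\end{equation}

Now take the standard Gaussian used in Ref.~\cite{PRK}, with $\hat g(\tau)=e^{-\tau^2/2}$. Each term in Eq.~\eqref{L0} integrates a linear function $\beta\cdot\tau$ against $e^{-|\tau|^2/2}$ over a cone. By the divergence theorem, such an integral is the sum over the faces of $\beta\cdot\nu$ times the opening angle of the face, where $\nu$ is the inward unit normal. Without their prefactors, the four integrals are
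\[
\frac\pi2,\qquad\frac\pi{\sqrt3}-\frac\pi{\sqrt2}+\frac\pi4,\qquad\frac\pi{\sqrt3}-\frac\pi2,\qquad3\arctan\frac34-4\arctan\frac12 .
\]
Since $G_0^4\to\pi^2/4$, we find
\begin{equation}
\lim_{D\to0}\kappa=\frac4{\pi^2}\left[\pi\Big(\frac8{\sqrt3}-2\sqrt2-\frac32\Big)-3\arctan\frac34+4\arctan\frac12\right]\approx0.339 .
\end{equation}
Triangles thus raise the threshold for Gaussian frequencies whenever $D$ is below a fixed constant.

On regular networks this holds for all $D$ allowed by Eq.~\eqref{dyn}. Indeed, $\hat g(\tau+\tau')\le\hat g(\tau)\hat g(\tau')$ for $\tau,\tau'\ge0$, so row 1 contributes at most $G_0^4$ to $L$. The other rows are negative and bounded away from zero, so $1+\kappa\ge c$.

We can now compare with the mean-field formula $\lambda_c=\sqrt{8/\pi}\,\av k/\av{k^2}$ of Ref.~\cite{PRK}. As $K\to\infty$ and $D\to0$ within Eq.~\eqref{dyn}, Theorem 1 gives $\Lambda\lambda_c\to\sqrt{8/\pi}$. The matrix $M$ is symmetric with respect to the weights $\av{k_a}$, and its Rayleigh quotient on constant vectors is $\av{k^2}/\av k$. Hence $\Lambda\ge\av{k^2}/\av k$, with equality only if $\av{k_ak}/\av{k_a}$ is the same for all $a$.

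When equality holds, the mean-field formula is confirmed to leading order. Otherwise it overestimates the threshold. For example, let $s$ be fixed and let $t$ equal $0$ or $s$ with equal probability. Then $\Lambda=(3+\sqrt5)s/2\approx2.618s$, whereas $\av{k^2}/\av k=2.5s$. As in percolation~\cite{Miller}, this discrepancy comes from degree correlations and is shared by the rewired network.

The effect of the triangles themselves is much smaller. If Eq.~\eqref{regular} is extrapolated to $k=20$ with every edge in a triangle, it gives a shift of about $0.3\%$. This is consistent with no shift having been seen in the simulations of Ref.~\cite{PRK}.

To conclude, the noisy Kuramoto model on clustered networks of large bounded degree has a sharp critical coupling, and Eq.~\eqref{main} gives the leading contribution of the triangles to it. In the cases evaluated here they delay synchronization, by a relative amount of order $C/k$. The results have limits. The constant $K_0$ is not explicit, and unbounded degree distributions are excluded. The limit $N\to\infty$ is taken before $T\to\infty$, and above threshold we prove that the fluctuations diverge without computing the synchronized state. Finally, the noise may vanish with the degree, but the case $D=0$ at fixed degree remains open.

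\end{document}
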